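\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PW}{\mathcal{P}}
\newcommand{\eig}{\textnormal{eig}}

\begin{document}

\title{On operator fractional L\'evy motion: unique continuation and a sharp sampling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study how much of a path of operator fractional L\'evy motion (ofLm) must be observed in order to know all of it. For moving average ofLm, we identify exactly the information contained in a time interval. When the kernel is two-sided, an arbitrarily short piece of the path determines the entire past and future; when it is causal, the piece determines the entire past. The same holds for linear fractional stable motion with index $\alpha \in (1,2)$. We also establish a sharp sampling theorem. If a $p$-variate moving average ofLm has an absolutely continuous L\'evy measure of total mass $\lambda$, then its low-pass samples at rate $r$ determine the continuous time path when $r > \lambda(1+1/p)$, and do not when $r < \lambda(1+1/p)$. For real harmonizable ofLm, we show that there is a critical length of observation, and we locate it up to the factor $1+1/(2p)$. None of these phenomena occurs for fractional Brownian motion, which has the same covariance structure.
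\end{abstract}

\section{Introduction}

Let $X = \{X(t)\}_{t \in \R}$ be an $\R^p$-valued stochastic process. We say that a family of observations \emph{determines} $X$ if every $X(t)$ is almost surely a measurable function of the family. Actual observations are \emph{time-limited} (a piece of one path) or \emph{band-limited} (samples of a low-pass filtered path). Neither kind determines fractional Brownian motion (fBm). In this paper, we show that both kinds can determine the pure-jump counterparts of fBm, and we find out when they do.

The best known of these counterparts are fractional L\'evy motion (fLm; Benassi et al.\ (2002, 2004), Marquardt (2006)) and linear fractional stable motion (Samorodnitsky and Taqqu (1994)). Boniece and Didier (2022) introduced the multivariate class of \emph{operator fractional L\'evy motions} (ofLm), in a moving average (maofLm) and a real harmonizable (rhofLm) version. They showed that ofLm can have the covariance function of operator fractional Brownian motion (ofBm; Didier and Pipiras (2011)) while differing from it in scaling behavior and time reversibility. They also called for methodology that takes the non-Gaussian noise into account, with signal processing among the intended applications. Linear methods see only the covariance, and so perform on ofLm exactly as they do on ofBm. The basic question is therefore how much nonlinear methods can gain. We answer it for exact observations.

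Our first main result concerns a maofLm
\begin{equation}\label{e:X}
X(t) = \int_{\R} \Big[\big\{(t-s)_+^D - (-s)_+^D\big\}M_+ + \big\{(t-s)_-^D - (-s)_-^D\big\}M_-\Big] L(ds),
\end{equation}
where $L$ is a L\'evy process without Gaussian component. We show that the increments of $X$ over an interval $(a,b)$ carry precisely the same information as those of $M_+L$ over $(-\infty,b)$ together with those of $M_-L$ over $(a,\infty)$ (Theorem \ref{t:interval}). Thus, for invertible $M_\pm$, the process is nowhere analytic and yet has the unique continuation property of an analytic function. For $M_- = 0$, the result solves the problem of prediction from a finite window. It also rules out every representation of $X$ on $[0,\infty)$ in terms of a L\'evy process started at time zero (Corollary \ref{c:prediction}). In the Gaussian case, by contrast, the predictor depends on the length of the window (Gripenberg and Norros (1996)) and such a representation exists. Tikanm\"aki and Mishura (2011) showed that the kernel of this Gaussian representation yields a different process when it is applied to L\'evy noise.

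Our second main result is a sampling theorem. A maofLm is not band-limited, so Shannon's theorem does not apply to it. Nevertheless, if the L\'evy measure is absolutely continuous with total mass $\lambda$, then low-pass samples at rate $r$ determine the whole path above the critical rate
\begin{equation}\label{e:rc}
r_c = \lambda\Big(1+\frac1p\Big),
\end{equation}
and fail to do so below it (Theorem \ref{t:sampling}). Time and frequency exchange roles for rhofLm, which is determined by long intervals but not by short ones (Theorem \ref{t:harm}).

The quantity $p\,r_c$ is the mean number of real parameters per unit time, called the \emph{rate of innovation} by Vetterli et al.\ (2002). They proved exact recovery at this rate for finite and periodic streams of impulses. In finite dimension, the gain from several channels is known in array processing (Wax and Ziskind (1989)) and in coding theory (Bleichenbacher et al.\ (2003)). Parameter counting also gives the limit of lossless compression when one is free to design the measurements (Wu and Verd\'u (2010)). Results on super-resolution for infinite or general configurations impose a separation condition or a bound on the local density (Donoho (1992), Cand\`es and Fernandez-Granda (2014)). A Poisson stream is infinite and satisfies neither condition, and here the measurements are fixed. To our knowledge, its critical rate had not been established.

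Some ingredients of the proofs are known. For causal stable kernels with continuous paths, Takashima (1989) and Mies and Podolskij (2023, Appendix B.6) read the jumps \emph{inside} the observation window from the local behavior of the path. We combine a version of this idea with the antilocality of fractional integrals, which goes back to Riesz (1938) (see also Ghosh et al.\ (2020)). Recovery above $r_c$ rests on the annihilating filter of Vetterli et al.\ (2002) and on the theorem of Beurling and Malliavin (1967). These suffice when $p=1$; for $p \geq 2$, we add a determinant argument that uses the independence of the jumps. The impossibility of recovery below $r_c$ is the hardest step. We obtain it from a volume estimate, in which a queueing construction selects jumps whose Vandermonde determinants are large.

The paper is organized as follows. In Section \ref{s:prelim}, we fix the setting and state the results we borrow. Sections \ref{s:time} and \ref{s:band} deal with time-limited and band-limited observations, respectively. The proofs and two auxiliary results are given in the Appendix.

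\section{Preliminaries}\label{s:prelim}

We write $I$ for the identity matrix and $\eig(D)$ for the set of eigenvalues of a matrix $D$. We set $u_+^D = \exp(D\log u)$ for $u>0$, $u_+^D = 0$ for $u \leq 0$, and $u_-^D = (-u)_+^D$. The Fourier transform is $\widehat f(x) = \int e^{\ii sx}f(s)\,ds$. All $\sigma$-fields are completed. For a process $Y$ and an interval $J$, we let
$$
\F_J(Y) = \sigma\{Y(t)-Y(t'): t,t' \in J\}.
$$

\subsection{The processes}

Let $H$ be a real $p\times p$ matrix with $\Re\,\eig(H) \subseteq (0,1)$, let $D = H-(1/2)I$, and let $A$ be a complex $p \times p$ matrix. Define
$$
\Theta(x) = x_+^{-D}A + x_-^{-D}\overline{A}, \qquad \widetilde g_t(x) = \frac{e^{\ii tx}-1}{\ii x}\,\Theta(x).
$$
Let $L$ be a centered, two-sided, c\`adl\`ag L\'evy process in $\R^p$ with $L(0)=0$, finite variance, no Gaussian component and L\'evy measure $\mu$. Following Boniece and Didier (2022), a maofLm is a process
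\begin{equation}\label{e:maofLm}
X_H(t) = \int_\R g_t(s)\,L(ds), \qquad \widehat{g_t} = \widetilde g_t .
\end{equation}
If $\widetilde N$ is a compensated Poisson random measure on $\R\times\C^p$ with intensity $dx\,\mu(dz)$, where $\int\|z\|^2\mu(dz)<\infty$ and $\mu(\{0\})=0$, a rhofLm is a process
\begin{equation}\label{e:rhofLm}
\widetilde X_H(t) = \int_{\R\times\C^p} 2\Re\big(\widetilde g_t(x)z\big)\,\widetilde N(dx,dz).
\end{equation}

When $1/2 \notin \Re\,\eig(H)$, the process \eqref{e:maofLm} has the form \eqref{e:X} for real matrices $M_\pm$ (Didier and Pipiras (2011), Theorem 3.2). To include infinite variance, we consider \eqref{e:X} for any L\'evy process $L$ without Gaussian component and any real matrix $D$ such that, for some $\alpha \in (1,2]$,
\begin{equation}\label{e:alpha}
\E\Big\|\int_\R f\,dL\Big\| \leq C\|f\|_{L^\alpha} \ \textnormal{ for all } f \in L^\alpha(\R), \qquad \Re\,\eig(D) \subseteq \Big(-\frac1\alpha,\,1-\frac1\alpha\Big).
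\end{equation}
This holds with $\alpha=2$ for maofLm. The first condition also holds for symmetric $\alpha$-stable $L$.

\subsection{Measurability and spectral gaps}\label{s:tools}

We use two standard facts about measurability.
\begin{itemize}
\item[(M1)] Let $Y$ be a random element of a standard Borel space, and let $Y'$ be a conditionally independent copy of $Y$ given a sub-$\sigma$-field $\mathcal G$ of $\sigma(Y)$. Then, $f(Y)$ is $\mathcal G$-measurable if and only if $f(Y)=f(Y')$ a.s.
\item[(M2)] Let $Y = Y_0+Y_1$ with independent summands. If a family of linear observations of $Y$ determines $Y$, then the same observations of $Y_0$ determine $Y_0$. Indeed, $Y_0$ is a function of its own observations and of $Y_1$, and $Y_1$ is independent of $Y_0$.
\end{itemize}

Let $\PW_\tau$ be the space of Schwartz functions whose Fourier transforms are supported in $[-\tau,\tau]$. Each $G\in\PW_\tau$ is entire, with $|G(\zeta)|+|G'(\zeta)| \leq Ce^{\tau|\Im\zeta|}$. If $G(y)=0$, then $G(\zeta)/(\zeta-y)$ is again in $\PW_\tau$. We call a set $\Lambda\subseteq\R$ \emph{regular of density $\lambda$} if each of $\Lambda\cap[0,x]$ and $\Lambda\cap[-x,0]$ has $\lambda x+O(x^{2/3})$ points as $x\to\infty$. A Poisson process of rate $\lambda$ is a.s.\ regular of density $\lambda$. For a regular set $\Lambda$ of density $\lambda$, the following statements hold.
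\begin{itemize}
\item[(G1)] If $\tau>\pi\lambda$, then some nonzero $G\in\PW_\tau$ vanishes on $\Lambda$ (Beurling and Malliavin (1967)).
\item[(G2)] If $\tau<\pi\lambda$ and the distances between the points of $\Lambda$ are bounded away from zero, then $\Lambda$ carries a nonzero finite complex measure whose Fourier transform vanishes on $(-\tau,\tau)$ (Mitkovski and Poltoratski (2010)).
\end{itemize}
Statement (G1) is usually given for square integrable $G$; multiplication by an element of $\PW_\varepsilon$ yields the form above. By dividing out zeros, we can also require $G(y)\neq0$ for a given $y\notin\Lambda$, or $G'(y)\neq 0$ for a given $y\in\Lambda$.

\section{Time-limited observations}\label{s:time}

In the following theorem, we identify the information contained in a piece of a moving average path. No assumption is made on the ranks of $M_\pm$ or on the activity of the jumps.

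\begin{theorem}\label{t:interval}
Let $X$ be given by \eqref{e:X}, where $L$ has no Gaussian component, \eqref{e:alpha} holds and $D$ is invertible. Then, for all real $a<b$,
\begin{equation}\label{e:fields}
\F_{(a,b)}(X) = \F_{(-\infty,b)}(M_+L)\vee\F_{(a,\infty)}(M_-L).
\end{equation}
In particular, if $\ker M_+=\ker M_-$, then the increments of $X$ over any interval of positive length determine $X$.
\end{theorem}

\begin{example}
Let $p=1$ and $M_+M_-\neq0$. This covers well-balanced fLm with $H\neq1/2$, and well-balanced linear fractional stable motion with $1<\alpha<2$ and $H\neq1/\alpha$. For every $t$, the germ $\sigma$-field $\bigcap_{\varepsilon>0}\F_{(t-\varepsilon,t+\varepsilon)}(X)$ is the $\sigma$-field of the whole process.
\end{example}

\begin{remark}
The absence of a Gaussian component is necessary in this example. No bounded interval determines fBm, by local nondeterminism (Pitt (1978)). By (M2), the same is then true of $X$ as soon as $L$ has a Brownian part.
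\end{remark}

\begin{corollary}\label{c:prediction}
Suppose the assumptions of Theorem \ref{t:interval} hold.
\begin{itemize}
\item[$(i)$] If $M_-=0$ and $a<b<t$, then the conditional law of $X(t)-X(b)$ given $\F_{(a,b)}(X)$ does not depend on $a$. It is the law of $\int_b^t(t-s)^DM_+L(ds)$, translated by the $\F_{(a,b)}(X)$-measurable vector
$$
\int_{-\infty}^b\big\{(t-s)^D-(b-s)^D\big\}M_+L(ds).
$$
\item[$(ii)$] If $X$ is not identically zero, then no process with the law of $\{X(t)\}_{t\geq0}$ is adapted to the natural filtration of a L\'evy process indexed by $[0,\infty)$.
\end{itemize}
\end{corollary}

Turning to the harmonizable class, we find that the length of the interval matters.

\begin{theorem}\label{t:harm}
Let $\widetilde X_H$ be a rhofLm with invertible $A$, let $\lambda=\mu(\C^p)\in(0,\infty]$, and let $J$ be a bounded open interval of length $|J|$.
\begin{itemize}
\item[$(i)$] Suppose $\mu$ vanishes on every proper linear subspace of $\C^p\equiv\R^{2p}$. If $|J|>4\pi\lambda\big(1+\frac1{2p}\big)$, then $\F_J(\widetilde X_H)$ determines $\widetilde X_H$.
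\item[$(ii)$] Suppose $\mu=\int_0^\infty\mathcal N(0,vI)\,\eta(dv)$ is a scale mixture of isotropic Gaussian laws on $\R^{2p}$. If $|J|<4\pi\lambda$, then $\F_J(\widetilde X_H)$ does not determine $\widetilde X_H$.
\end{itemize}
\end{theorem}

The measures in $(ii)$ satisfy the hypothesis in $(i)$. Hence, for them, some bounded interval determines the process if and only if $\lambda<\infty$.

\section{Band-limited observations}\label{s:band}

Fix $r>0$. The ideal low-pass version of the maofLm \eqref{e:maofLm} is
$$
X_H^{(r)}(t)=\int_\R g_t^{(r)}(s)\,L(ds), \qquad \widehat{g_t^{(r)}}=\widetilde g_t\,1_{[-\pi r,\pi r]}.
$$
We call $\{X_H^{(r)}(k/r)\}_{k\in\Z}$ the \emph{samples of $X_H$ at rate $r$}. In the Gaussian case, the part of the process outside the band is independent of the samples, so no rate is sufficient. In the following theorem, we establish the critical rate for jump noise.

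\begin{theorem}\label{t:sampling}
Let $X_H$ be a maofLm with invertible $A$. Let $\lambda$ be the total mass of $\mu$, and let $\lambda_{\rm ac}\in[0,\infty]$ be that of its absolutely continuous part.
\begin{itemize}
\item[$(i)$] If $\mu$ vanishes on every proper linear subspace of $\R^p$ and $r>\lambda(1+1/p)$, then the samples at rate $r$ determine $X_H$ and $L$.
\item[$(ii)$] If $r<\lambda_{\rm ac}(1+1/p)$, then the samples at rate $r$ do not determine $X_H$.
\end{itemize}
In particular, if $\mu$ is absolutely continuous, then the critical rate is given by \eqref{e:rc}, for every Hurst matrix $H$.
\end{theorem}

\begin{example}
If $H=(1/2)I$ and $A=I$, then $X_H=L$. So, a compound Poisson process with absolutely continuous jumps can be recovered from low-pass samples above its rate of innovation, and not below it. Each coordinate, taken alone, has critical rate $2\lambda$. Processing the $p$ coordinates jointly lowers this to $\lambda(1+1/p)$.
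\end{example}

\begin{example}
For tempered stable, normal inverse Gaussian or variance gamma noise with an absolutely continuous L\'evy measure, $\lambda_{\rm ac}=\infty$. No sampling rate determines $X_H$ in this case, although Theorem \ref{t:interval} still applies.
\end{example}

\begin{remark}
Statement $(ii)$ does not follow from counting parameters. Reconstruction is only required to be measurable, and a measurable map can encode any number of reals in one. Moreover, at every rate $r>0$, any finite set of jumps is determined by the samples and the remaining jumps, because its Fourier transform is analytic. The ambiguity in $(ii)$ thus involves infinitely many jumps at once.
\end{remark}

\section{Conclusion}

In this paper, we describe the information carried by partial observations of ofLm. Any time interval reveals all the noise that enters a moving average on that interval, however remote the noise may be. A frequency band reveals the whole process above an explicit critical width, and not below it. For the harmonizable class, there is a critical length of observation instead. All of this information is invisible to second order methods.

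Several questions are not settled here: $(i)$ the borderline case $r=r_c$; $(ii)$ the critical rate for singular L\'evy measures, which we expect to involve their information dimension; $(iii)$ the exact critical length in Theorem \ref{t:harm}, which we expect to equal the upper bound for absolutely continuous $\mu$; $(iv)$ rates of convergence under noisy or finitely many observations. In regard to $(iv)$, our results concern exact data and make no claim of numerical stability.

\appendix

\section{Proofs: Section \ref{s:time}}

\noindent{\sc Proof of Theorem \ref{t:interval}}: Write $J=(a,b)$ and $L^\pm=M_\pm L$. An increment of $X$ over $J$ is the sum of an integral with respect to $L^+$ over $(-\infty,b)$ and an integral with respect to $L^-$ over $(a,\infty)$. This gives the inclusion $\subseteq$ in \eqref{e:fields}. If $\ker M_+=\ker M_-$, then each of $L^\pm$ is a linear image of the other, so the last claim follows from \eqref{e:fields}. It remains to show the inclusion $\supseteq$.

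Fix $\gamma$ with $1+1/\alpha<\gamma<2-\max\Re\,\eig(D)$. By \eqref{e:alpha}, $\E\|L(s)\|\leq C|s|^{1/\alpha}$. Hence,
\begin{equation}\label{e:growth}
\int_\R\|L(s)\|(1+|s|)^{-\gamma}ds<\infty\quad\textnormal{a.s.}
\end{equation}
For real $\psi\in C_c^\infty(\R)$ and $\varphi=\psi'$, define the smooth functions $K_\varphi^\pm(s)=\int\varphi(t)(t-s)_\pm^D\,dt$. They tend to zero as $|s| \to \infty$ and, outside the support of $\psi$,
\begin{equation}\label{e:Kprime}
(K_\varphi^\pm)'(s)=D(D-I)\int\psi(t)(t-s)_\pm^{D-2I}dt .
\end{equation}
So, $(K_\varphi^\pm)'$ is $O(|s|^{-\gamma})$ at infinity and has integral zero. Set
$$
Z(\varphi)=-\sum_\pm\int_\R(K_\varphi^\pm)'(s)L^\pm(s)\,ds .
$$
We claim that $Z(\varphi)=\int\varphi(t)X(t)\,dt$ a.s. Let $K=K_\varphi^+M_++K_\varphi^-M_-$, let $g_t$ be the integrand in \eqref{e:X}, and let $\chi_u=1_{(-\infty,u]}-1_{(-\infty,0]}$. Then, $K=\int\varphi(t)g_t\,dt=-\int K'(u)\chi_u\,du$ as Bochner integrals in $L^\alpha$. Applying the bounded operator $f\mapsto\int f\,dL$ from $L^\alpha$ to $L^1(\bbP)$ proves the claim. Since $\int\varphi=0$, the vector $Z(\varphi)$ is $\F_J(X)$-measurable whenever $\psi$ is supported in $J$.

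Let $\check L$ be a conditionally independent copy of $L$ given $\F_J(X)$, and define $\check L^\pm$ and $\check Z$ accordingly. Then, $Z(\varphi)=\check Z(\varphi)$ a.s.\ for each such $\varphi$. By (M1), it suffices to show that $y^+:=L^+-\check L^+$ is constant on $(-\infty,b)$, and that $y^-:=L^--\check L^-$ is constant on $(a,\infty)$.

We first work inside $J$. Let $\varphi_{s,\varepsilon}(t)=\varepsilon^{-1}\varphi((t-s)/\varepsilon)$. By scaling,
$$
\varepsilon^{-D}Z(\varphi_{s,\varepsilon})=-\sum_\pm\int_\R(K_\varphi^\pm)'(u)L^\pm(s+\varepsilon u)\,du .
$$
By \eqref{e:growth}, the range $|u|>1/\varepsilon$ contributes $O(\varepsilon^{\gamma-1})$. On the remaining range, dominated convergence applies because $L$ is c\`adl\`ag. So, almost surely and for \emph{every} $s$,
\begin{equation}\label{e:jumps}
\lim_{\varepsilon\to0^+}\varepsilon^{-D}Z(\varphi_{s,\varepsilon})=\sum_\pm K_\varphi^\pm(0)\big(L^\pm(s)-L^\pm(s-)\big).
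\end{equation}
Since $D$ is invertible, so is $c^D-I$ for $c>1$ close to $1$. Let $\varphi$ be a smooth approximation of $\delta_c-\delta_1$ with integral zero and support in $(0,\infty)$. Then, $K_\varphi^+(0)$ is invertible and $K_\varphi^-(0)=0$. The reflection of $\varphi$ has the opposite properties. Moreover, $Z(\varphi_{s,\varepsilon})$ is continuous in $(s,\varepsilon)$ by \eqref{e:growth}. Thus, it a.s.\ equals $\check Z(\varphi_{s,\varepsilon})$ simultaneously for all $s\in J$ and all small enough $\varepsilon$. By \eqref{e:jumps}, $L^\pm$ and $\check L^\pm$ have the same jumps in $J$. These two L\'evy processes have the same law and no Gaussian component. So, by the L\'evy--It\^o decomposition, they have the same increments over $J$.

We now pass to the outside of $J$. Subtracting constants from $y^\pm$ does not affect $Z-\check Z$, so we may assume $y^\pm=0$ on $J$. By \eqref{e:Kprime}, for $\psi$ supported in $J$,
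$$
0=Z(\psi')-\check Z(\psi')=-D(D-I)\int\psi(t)F(t)\,dt,\qquad F(t):=\int_{\R\setminus J}|t-s|^{D-2I}y(s)\,ds,
$$
where $y=y^+$ on $(-\infty,a]$ and $y=y^-$ on $[b,\infty)$. The function $F$ is smooth on $J$ by \eqref{e:growth}. Using countably many $\psi$, we obtain $F\equiv0$ on $J$ a.s. The matrices $D-jI$, $j\geq0$, are invertible. Hence, differentiating $n$ times at a point $t_0\in J$,
$$
\int_{\R\setminus J}(t_0-s)^{-n}\,|t_0-s|^{D-2I}y(s)\,ds=0,\qquad n=0,1,2,\ldots
$$
These integrals are the moments of the image of the finite vector measure $|t_0-s|^{D-2I}y(s)\,ds$ under the map $s\mapsto1/(t_0-s)$. This map is injective and bounded on $\R\setminus J$. By the Weierstrass theorem, the measure is zero. Therefore, $y=0$ a.e., and right continuity completes the proof. $\Box$\\

\noindent{\sc Proof of Corollary \ref{c:prediction}}: Statement $(i)$ follows from \eqref{e:fields} and the independence of the increments of $L$. In regard to $(ii)$, by \eqref{e:fields}, the $\sigma$-field $\bigcap_{\varepsilon>0}\F_{(0,\varepsilon)}(X)$ contains the increments of $M_+L$ over $(-\infty,0)$ and those of $M_-L$ over $(0,\infty)$. At least one of these processes is not deterministic, since \eqref{e:alpha} excludes a nonzero pure drift. So, this $\sigma$-field is not trivial, which is a property of the law of $\{X(t)\}_{t \geq 0}$. For an adapted process as in $(ii)$, it is trivial by Blumenthal's zero-one law. $\Box$\\

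\noindent{\sc Proof of Theorem \ref{t:harm}}: In $(i)$, $\lambda$ is finite. In $(ii)$, by (M2), we may restrict $\eta$ to $[v_0,\infty)$, with $v_0>0$ so small that $|J|<4\pi\lambda$ still holds. So, we assume $\lambda<\infty$ throughout. Write $J=(t_0-T,t_0+T)$, let $(x_k,z_k)$ be the atoms of the Poisson random measure, and set
$$
M=\sum_k\big(w_k\delta_{x_k}+\overline{w_k}\,\delta_{-x_k}\big),\qquad w_k=e^{\ii t_0x_k}\Theta(x_k)z_k .
$$
The set $\Lambda=\{\pm x_k\}$ is a.s.\ regular of density $2\lambda$, and $\E\sum_k\|w_k\|(1+|x_k|)^{-2}<\infty$. For real $\psi\in C_c^\infty(-T,T)$,
$$
-\int\psi'(t-t_0)\widetilde X_H(t)\,dt=\langle M,\widehat\psi\rangle-\E\langle M,\widehat\psi\rangle .
$$
Conversely, every increment of $\widetilde X_H$ over $J$ is an $L^2(\bbP)$ limit of such integrals. Hence, $\F_J(\widetilde X_H)$ is generated by $\langle M,\varphi\rangle$, $\varphi\in\PW_\tau$, $\tau<T$. Letting $T\to\infty$, we see that $\widetilde X_H$ and $M$ generate the same $\sigma$-field.

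We now show $(i)$. Regard $M$ as $\R^{2p}$-valued, which is legitimate because $\PW_\tau$ is spanned by real functions. Given $\Lambda$ and the masses at the points other than $\pm y$, the mass at $y\in\Lambda$ is the image of a vector with law $\mu/\lambda$ under one of two invertible real linear maps. So, Proposition \ref{p:unique} applies with dimension $2p$ and density $2\lambda$. Its condition reads $T>2\pi\lambda(1+1/(2p))$, as required.

As for $(ii)$, suppose $M$ is a.s.\ a measurable function of countably many of the above observations. Condition on the $x_k$ and on the variances $v_k\geq v_0$, so that the $z_k$ are independent Gaussian vectors. The points of $\Lambda$ with no other point within distance $\varepsilon$ form a symmetric set, which is a.s.\ regular of density $2\lambda e^{-4\lambda\varepsilon}$. This exceeds $T/\pi$ for small $\varepsilon$. By (G2), the set carries a nonzero measure $c$ whose Fourier transform vanishes on $(-\tau,\tau)$ for some $\tau>T$.

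Multiply $c$ by an element of $\PW_{\tau-T}$ that is nonzero at one of its atoms. Then, $c$ is rapidly decreasing and $\widehat c=0$ on $(-T,T)$. Replacing $c(x)$ with $c(x)+\overline{c(-x)}$ or $\ii\{c(x)-\overline{c(-x)}\}$, we may also assume $c(-x)=\overline{c(x)}$ and $c\neq0$. Fix a nonzero $u\in\R^p$. Adding $cu$ to $M$ translates each $z_k$ by $e^{-\ii t_0x_k}\Theta(x_k)^{-1}c(x_k)u$, and these vectors are square summable. By the Cameron--Martin theorem, the conditional laws of $M$ and $M+cu$ are equivalent. Since $M$ and $M+cu$ yield the same observations, it follows that $M=M+cu$, a contradiction. $\Box$

\section{Proofs: Section \ref{s:band}}

\noindent{\sc Proof of Theorem \ref{t:sampling}}: We first express the samples in terms of $L$. Let $h\in L^2(\R,\R^p)$ have spectrum in $[-\pi r,\pi r]$ and be orthogonal to the rows of every $g^{(r)}_{k/r}$. Since $\widetilde g_{(k+1)/r}(x)-\widetilde g_{k/r}(x)=e^{\ii kx/r}\widetilde g_{1/r}(x)$, all Fourier coefficients of $\widetilde g_{1/r}\overline{\widehat h}$ on $[-\pi r,\pi r]$ vanish. As $\widetilde g_{1/r}$ is invertible a.e., $h=0$. So, the rows span a dense subspace of these band-limited functions, and the samples generate
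$$
\mathcal S_r=\sigma\Big\{\int_\R\varphi\,dL:\ \varphi\in\PW_\tau,\ \tau<\pi r\Big\}.
$$
The same argument, with all $t\in\R$ and no restriction on the spectrum, shows that $X_H$ and $L$ generate the same $\sigma$-field.

When $\lambda<\infty$, let $M=\sum_kz_k\delta_{x_k}$, where the $x_k$ are the jump times of $L$ and the $z_k$ are the jumps. Then, $\int\varphi\,dL$ and $\langle M,\varphi\rangle$ differ by a constant. Statement $(i)$ is now Proposition \ref{p:unique} with $d=p$ and $T=\pi r$.

We turn to $(ii)$. By (M2), we may replace $\mu$ with a smaller measure. So, we assume that $\mu$ has a bounded density with compact support, and that $r<\lambda(1+1/p)$. By way of contradiction, suppose $M$ is $\mathcal S_r$-measurable.

Fix a rational $\theta$ with $pr/(p+1)\leq\theta<\lambda$, and an integer $\ell\geq2$ with $\theta<\lambda(1-1/\ell)$. Let $N\to\infty$ along multiples of $\ell$ for which $q:=\theta N/p$ is an even integer. Set
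$$
n=pq=\theta N,\qquad m=(p+1)q\geq rN .
$$
Below, the constants $C$, $C_1$, $C_2$, $c_0$ and $\kappa$ depend neither on $N$ nor on the parameter $\delta$ of Step 1.

\medskip
\noindent\emph{Step 1: reconstruction from finitely many Fourier coefficients.} Let $\omega_j=\pi(2j+1-m)/N$, and define $Y=(Y_0,\ldots,Y_{m-1})$ by
$$
Y_j=N^{-1/2}\sum_{x_k\in[0,N)}z_ke^{\ii\omega_jx_k}.
$$
The vector $Y$ lies in the space $\mathcal Y=\{Y_{m-1-j}=\overline{Y_j}\}\subseteq\C^{pm}$, which has real dimension $pm=(p+1)n$. Each $Y_j$ has bounded variance, and $\|\E Y\|^2\leq CN$ by Bessel's inequality. Hence,
\begin{equation}\label{e:Ybound}
\E\|Y\|^2\leq CN .
\end{equation}

Call $[j,j+1)$ the $j$th \emph{cell}. Let $W_j\in[0,1)$ be the fractional part of its first jump time, with $W_j=0$ if there is none. Fix $\delta\in(0,1/2)$. Since $W_0$ is $\mathcal S_r$-measurable, there are a Lipschitz function $h$ and finitely many real $\varphi_i\in\PW_\tau$, $\tau<\pi r$, such that $\E|W_0-h((\langle M,\varphi_i\rangle)_i)|<\delta^3$. By stationarity, the same bound holds for $W_j$ and the translates $\varphi_i(\cdot-j)$.

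By Poisson summation and the inequality $m\geq rN$, the function $\varphi_i^N(x)=\sum_{l\in\Z}(-1)^l\varphi_i(x+lN)$ is a linear combination of the exponentials $e^{\ii\omega_jx}$. So, $\sum_{x_k\in[0,N)}z_k\varphi_i^N(x_k-j)$ is a linear function of $Y$. Its distance in $L^1(\bbP)$ from $\langle M,\varphi_i(\cdot-j)\rangle$ is at most $C\int_{\R\setminus[0,N)}|\varphi_i(x-j)|\,dx$. The average of this bound over $0\leq j<N$ tends to zero. Thus, for large $N$, there are functions $\widehat W_j$ with $\sum_{j<N}\E|W_j-\widehat W_j(Y)|\leq2\delta^3N$. By Markov's inequality,
\begin{equation}\label{e:decode}
\bbP\Big(\#\big\{0 \leq j<N:|W_j-\widehat W_j(Y)|>\delta\big\}>\delta N\Big)\leq2\delta .
\end{equation}

\medskip
\noindent\emph{Step 2: selection of $n$ evenly spread jumps.} Let $\nu_j$ be the number of jumps in cell $j$. Label the jumps of each cell in random order. Then, given the counts $(\nu_j)$, all times and sizes are independent, the times are uniform in their cells, and the sizes have law $\mu/\lambda$.

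Call cell $j$ \emph{reserved} if $\ell$ divides $j$. Let $a_j=0$ for reserved cells, and $a_j=\nu_j$ otherwise. Define
$$
s_0=0,\qquad s_{j+1}=\min\{s_j+a_j,\lfloor\theta(j+1)\rfloor\},
$$
and \emph{select} the jumps with the first $s_{j+1}-s_j$ labels in cell $j$. The selection depends only on the counts. The backlog $b_j=\lfloor\theta j\rfloor-s_j$ satisfies Lindley's formula
$$
b_j=\max_{0\leq i\leq j}\Big(\lfloor\theta j\rfloor-\lfloor\theta i\rfloor-\sum_{l=i}^{j-1}a_l\Big).
$$
The sum is a Poisson variable with mean at least $\lambda\{(j-i)(1-1/\ell)-1\}$. Since $\theta<\lambda(1-1/\ell)$, Chernoff's bound and a union bound over $i$ give $\sup_j\E b_j^2\leq C$. Moreover, $b_N=0$ whenever $a_{N-1}\geq b_{N-1}+\theta+1$, and $a_{N-1}$ is a Poisson variable of mean $\lambda$ independent of $b_{N-1}$. Hence,
\begin{equation}\label{e:c0}
\bbP(b_N=0)\geq c_0>0 .
\end{equation}

On the event $\{b_N=0\}$, exactly $n$ jumps are selected in $[0,N)$. Renumber them $1,\ldots,n$ by cell and then by label. Let $S$ be the set of their times, and let $S_i$, $i=1,\ldots,p$, be the set of the $q$ times with index congruent to $i$ modulo $p$. In the notation of Lemma \ref{l:vandermonde}, the discrepancy of each of these sets is at most $b_j+\theta+2$ in absolute value on cell $j$. Also, if $\Pi$ is the set of all jump times in $[0,N)$, then $\E P(\Pi)\leq\lambda^2N\int_\R\log(1+u^{-2})\,du$. So, Lemma \ref{l:vandermonde} gives
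\begin{equation}\label{e:Vbounds}
\log V(S)\geq\frac n2\log N-R,\qquad\log V(S_i)\geq\frac q2\log N-R,
\end{equation}
for a random variable $R\geq0$ with $\E R\leq CN$.

\medskip
\noindent\emph{Step 3: the Jacobian.} Let $U=(x_k,z_k)_{k\leq n}$ collect the selected jumps. It has dimension $(p+1)n=\dim\mathcal Y$. Keeping all other jumps fixed, let $\mathcal J$ be the absolute value of the Jacobian determinant of the map $U\mapsto Y$. Put $e_k=e^{2\pi\ii x_k/N}$, and let $\Xi$ be the determinant of the $n\times n$ matrix whose $k$th column is $(z_ke_k^j)_{0\leq j<q}\in\C^{pq}$. We claim that
\begin{equation}\label{e:jacobian}
\mathcal J=N^{-pm/2}\,(2\pi/N)^n\,V(S)^{p+2}\,|\Xi| .
\end{equation}
An orthonormal basis of $\mathcal Y$ is also one of $\C^{pm}$, so we may compute with complex determinants. Set $\widetilde z_k=z_ke^{\ii\omega_0x_k}$. The passage from $(x_k,z_k)$ to $(e_k,\widetilde z_k)$ contributes the factor $(2\pi/N)^n$. Up to an additive constant, $N^{1/2}Y$ lists the values at the monomials of the functional
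$$
Q\mapsto\sum_{k\leq n}\widetilde z_kQ(e_k),\qquad \deg Q<m .
$$
Its differential is $Q\mapsto\sum_k\{Q(e_k)\,d\widetilde z_k+\widetilde z_kQ'(e_k)\,de_k\}$. With $F(\zeta)=\prod_k(\zeta-e_k)$, evaluate the differential on the basis $1,\ldots,\zeta^{n-1},F,\zeta F,\ldots,\zeta^{q-1}F$. This change of basis has determinant one and makes the matrix block triangular. The first block consists of $p$ copies of the Vandermonde matrix of the $e_k$. The second has columns $F'(e_k)(\widetilde z_ke_k^j)_{j<q}$. Since $\prod_k|F'(e_k)|=V(S)^2$, relation \eqref{e:jacobian} follows.

Next, we bound $|\Xi|$ from below. It is multilinear in $z_1,\ldots,z_n$. Let $\Xi_k$ be its value when each $z_l$ with $l>k$ is replaced with the $i$th canonical vector, where $x_l\in S_i$. Then, $|\Xi_0|=\prod_iV(S_i)$ and $\Xi_n=\Xi$. Given the counts, the times and $z_1,\ldots,z_{k-1}$, the quantity $\Xi_k$ is a linear form in $z_k$, one of whose coefficients is $\Xi_{k-1}$. Since $z_k$ has a bounded density with compact support, the conditional probability that $|\Xi_k|\leq u|\Xi_{k-1}|$ is at most $Cu$. Summing over $k$, the conditional expectation of $\log^+(|\Xi_0|/|\Xi|)$ is at most $Cn$.

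Now insert this bound and \eqref{e:Vbounds} into \eqref{e:jacobian}. The terms of order $N\log N$ cancel, because
$$
-\frac{pm}2-n+\frac{(p+2)n}2+\frac{pq}2=0 .
$$
Therefore,
\begin{equation}\label{e:Jbound}
\E\big[\log^+(1/\mathcal J);\,b_N=0\big]\leq CN .
\end{equation}

We also need to count preimages. Suppose $U$ and $U^\circ$ give the same $Y$, and that $\mathcal J\neq0$ at $U$. Let $F^\circ(\zeta)=\prod_k(\zeta-e^\circ_k)$. Taking $Q=\zeta^jF^\circ$, we obtain $\sum_kF^\circ(e_k)\widetilde z_ke_k^j=0$ for $0\leq j<q$. As $\Xi\neq0$, every $F^\circ(e_k)$ vanishes. The $e_k$ are distinct, so $U$ and $U^\circ$ have the same set of times. By Lagrange interpolation, they also have the same jump at each time. Hence, given the counts, the map $U\mapsto Y$ is at most $(\prod_{j<N}\nu_j!)$-to-one on $\{\mathcal J\neq0\}$.

\medskip
\noindent\emph{Step 4: the volume estimate.} Let $\mathcal R$ be the set of reserved cells in $[0,N)$ that contain exactly one jump, and let $W=(W_j)_{j\in\mathcal R}$. Given the counts, $W$ is uniform on $[0,1)^{\mathcal R}$, and $U$ has a density bounded by $e^{CN}$. Moreover, $W$, $U$ and the remaining variables are conditionally independent. For $y\in\mathcal Y$, let $B(y)$ be the set of $w\in[0,1)^{\mathcal R}$ such that $|w_j-\widehat W_j(y)|>\delta$ for at most $\delta N$ indices $j$. With $\kappa=\lambda e^{-\lambda}/(2\ell)$, consider the event
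$$
\mathcal E=\Big\{b_N=0,\ \ \mathcal J\geq e^{-C_1N},\ \ \|Y\|^2\leq C_1N,\ \ \prod_{j<N}\nu_j!\leq e^{C_1N},\ \ |\mathcal R|\geq\kappa N,\ \ W\in B(Y)\Big\}.
$$
Note that $\E\log\nu_j!<\infty$, and that $|\mathcal R|/N\to2\kappa$ in probability. By \eqref{e:Ybound}, \eqref{e:c0}, \eqref{e:Jbound} and Markov's inequality, we can fix $C_1$, independently of $\delta$, so that the first five conditions hold with probability at least $c_0/2$ for large $N$. By \eqref{e:decode}, for $\delta\leq c_0/8$ and large $N$,
\begin{equation}\label{e:lower}
\bbP(\mathcal E)\geq c_0/4 .
\end{equation}

On the other hand, condition on the counts and on all variables other than $U$ and $W$. For fixed $W=w$, change variables from $U$ to $Y$, using the lower bound on $\mathcal J$ and the bound on the number of preimages. Then integrate over $w$. This bounds the conditional probability of $\mathcal E$ by
$$
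e^{(C+2C_1)N}\int_{\|y\|^2\leq C_1N}\textnormal{Leb}\big(B(y)\big)\,dy .
$$
The ball of radius $\sqrt{C_1N}$ in $\mathcal Y$ has volume $e^{O(N)}$, since $\dim \mathcal Y$ is proportional to $N$. If $\delta\leq\kappa/2$ and $|\mathcal R|\geq\kappa N$, then $\textnormal{Leb}(B(y))\leq2^N(2\delta)^{\kappa N/2}$. Hence,
$$
\bbP(\mathcal E)\leq e^{C_2N}(2\delta)^{\kappa N/2}.
$$
For small enough $\delta$, this tends to zero as $N\to\infty$, which contradicts \eqref{e:lower}. This establishes $(ii)$. $\Box$

\section{Auxiliary results}

The following proposition is used in the proofs of Theorems \ref{t:harm}, $(i)$, and \ref{t:sampling}, $(i)$.

\begin{proposition}\label{p:unique}
Let $M=\sum_{x\in\Lambda}w_x\delta_x$ be a random $\R^d$-valued measure. Suppose that, a.s., $\Lambda$ is regular of density $\lambda$ and $\sum_x\|w_x\|(1+|x|)^{-2}<\infty$. Suppose also that, for each point $y$ in a measurable enumeration of $\Lambda$, the conditional law of $w_y$ given $\Lambda$ and $\{w_x:x\neq\pm y\}$ vanishes on every proper linear subspace. If $T>\pi\lambda(1+1/d)$, then the vectors $\langle M,\varphi\rangle$, $\varphi\in\PW_\tau$, $\tau<T$, determine $M$.
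\end{proposition}

\begin{proof}
Choose $\tau\in(\pi\lambda,T)$ so close to $\pi\lambda$ that, with $a=T-\tau$,
\begin{equation}\label{e:tau}
d(\tau-a)<(d-1)\pi\lambda .
\end{equation}
For $y\in\Lambda$, let $\mathcal V_y$ be the space of sequences $v\in\ell^1(\Lambda,\C^d)$ such that
$$
\sum_{x \in \Lambda}v_xe^{\ii tx}=0\ \textnormal{ for }|t|<a,\qquad v_x\in\C w_x\ \textnormal{ for }x\neq\pm y .
$$
Let $E_y=\{v_y:v\in\mathcal V_y\}$. We first show that $E_y$ is a proper subspace of $\C^d$.

By (G1), there is $G\in\PW_\tau$ that vanishes on $\Lambda$ and has $G'(y)\neq0$. For $v\in\mathcal V_y$, define the entire function
$$
\Phi_v(\zeta)=\sum_{x\in\Lambda}\frac{G(\zeta)}{\zeta-x}\,v_x .
$$
It is bounded on the strip $|\Im\zeta|\leq1$, and $\Phi_v(x)=G'(x)v_x$ for $x\in\Lambda$. For $\Im\zeta>0$,
$$
\sum_x\frac{v_x}{\zeta-x}=-\ii\int_a^\infty e^{\ii t\zeta}\sum_xv_xe^{-\ii tx}\,dt,
$$
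and a similar formula holds for $\Im\zeta<0$. Hence, $\|\Phi_v(\zeta)\|\leq Ce^{(\tau-a)|\Im\zeta|}$ on $\C$.

Take $v^1,\ldots,v^d\in\mathcal V_y$ and let $\Delta=\det(\Phi_{v^1},\ldots,\Phi_{v^d})$. Then, $|\Delta(\zeta)|\leq Ce^{d(\tau-a)|\Im\zeta|}$. If $\tau<a$, then $\Delta\equiv0$ by Liouville's theorem. Otherwise, note that the matrix has rank at most one at each $x\in\Lambda\setminus\{\pm y\}$. So, $\Delta$ vanishes there to order at least $d-1$. If $\Delta\not\equiv0$, Jensen's formula on the disk of radius $\rho \to \infty$ gives
$$
2(d-1)\lambda\rho\leq\frac2\pi\,d(\tau-a)\rho+o(\rho),
$$
which contradicts \eqref{e:tau}. Thus, $\Delta\equiv0$ in both cases. Evaluating at $y$, we obtain $\det(v_y^1,\ldots,v_y^d)=0$. So, $E_y$ is proper.

The subspace $E_y$ depends only on $\Lambda$ and $\{w_x:x\neq\pm y\}$. The event $\{w_y\in E_y\}$ is the projection of a Borel set, and hence universally measurable. By Fubini's theorem and the assumption on $w_y$, it has probability zero. So, almost surely, $w_y\notin E_y$ for all $y\in\Lambda$.

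Now let $M'=\sum_{x\in\Lambda'}w'_x\delta_x$ be a conditionally independent copy of $M$ given the observations. By separability, $M$ and $M'$ a.s.\ agree on all Schwartz functions with spectrum in $(-T,T)$. Suppose there is a point $y\in\Lambda\setminus\Lambda'$. By (G1), some $G_1\in\PW_\tau$ vanishes on $\Lambda'$ but not at $y$. For every Schwartz function $\varphi$ with spectrum in $(-a,a)$,
$$
\langle M,G_1\varphi\rangle=\langle M',G_1\varphi\rangle=0 .
$$
So, the sequence $(G_1(x)w_x)_{x\in\Lambda}$ belongs to $\mathcal V_y$. This gives $w_y\in E_y$, a contradiction. Hence, $\Lambda\subseteq\Lambda'$ and, by symmetry, $\Lambda=\Lambda'$. Finally, testing $M-M'$ against $G(\zeta)/(\zeta-y)$ shows that $w_y=w'_y$ for each $y \in \Lambda$. The claim follows from (M1).
\end{proof}

The following lemma is used in Step 2 of the proof of Theorem \ref{t:sampling}. It is obtained by the usual regularization of logarithmic energy.

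\begin{lemma}\label{l:vandermonde}
Let $N\geq2$, let $S\subseteq[0,N)$ be a set of $s$ points, and write $e(x)=e^{2\pi\ii x/N}$. Let $\textnormal{dist}$ denote the distance on $\R/N\Z$, and define
$$
V(S)=\prod_{x,x'\in S,\ x<x'}|e(x)-e(x')|,\qquad P(S)=\sum_{x,x'\in S,\ x\neq x'}\log\big(1+\textnormal{dist}(x,x')^{-2}\big).
$$
Let $\Delta_S(u)=\#(S\cap[0,u))-su/N$ be the discrepancy of $S$. Then,
$$
2\log V(S)\geq s\log N-4\pi^2\int_0^N\Delta_S(u)^2du-\frac12P(S).
$$
\end{lemma}

\begin{proof}
Let $\varrho=1-1/N$ and $c_l=N^{-1}\int_0^Ne(u)^l\Delta_S(u)\,du$. Integration by parts gives $|\sum_{x\in S}e(x)^l|=2\pi l|c_l|$ for $l\geq1$. By the power series of the logarithm, the bound $l\varrho^l\leq N$ and Bessel's inequality,
$$
\sum_{x,x'\in S}\log|1-\varrho\,e(x-x')|=-4\pi^2\sum_{l\geq1}l\varrho^l|c_l|^2\geq-4\pi^2\int_0^N\Delta_S(u)^2du .
$$
The diagonal terms on the left-hand side add up to $-s\log N$. For $x\neq x'$, we have $|1-e(x-x')|\geq\textnormal{dist}(x,x')/N$. Hence,
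$$
|1-\varrho\,e(x-x')|^2=N^{-2}+\varrho|1-e(x-x')|^2\leq|1-e(x-x')|^2\big(1+\textnormal{dist}(x,x')^{-2}\big).
$$
Taking logarithms and summing over $x\neq x'$ proves the claim.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt \parsep=0pt}
\item Benassi, A., Cohen, S. and Istas, J. (2002), `Identification and properties of real harmonizable fractional L\'evy motions', \emph{Bernoulli} \textbf{8}, 97--115.
\item Benassi, A., Cohen, S. and Istas, J. (2004), `On roughness indices for fractional fields', \emph{Bernoulli} \textbf{10}, 357--373.
\item Beurling, A. and Malliavin, P. (1967), `On the closure of characters and the zeros of entire functions', \emph{Acta Math.} \textbf{118}, 79--93.
\item Bleichenbacher, D., Kiayias, A. and Yung, M. (2003), `Decoding of interleaved Reed Solomon codes over noisy data', in \emph{Proc.\ ICALP 2003}, Springer, 97--108.
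\item Boniece, B. C. and Didier, G. (2022), `On operator fractional L\'evy motion: integral representations and time reversibility', \emph{Adv.\ Appl.\ Probab.} \textbf{54}, 493--535.
\item Cand\`es, E. J. and Fernandez-Granda, C. (2014), `Towards a mathematical theory of super-resolution', \emph{Comm.\ Pure Appl.\ Math.} \textbf{67}, 906--956.
\item Didier, G. and Pipiras, V. (2011), `Integral representations and properties of operator fractional Brownian motions', \emph{Bernoulli} \textbf{17}, 1--33.
\item Donoho, D. L. (1992), `Superresolution via sparsity constraints', \emph{SIAM J. Math.\ Anal.} \textbf{23}, 1309--1331.
\item Ghosh, T., Salo, M. and Uhlmann, G. (2020), `The Calder\'on problem for the fractional Schr\"odinger equation', \emph{Anal.\ PDE} \textbf{13}, 455--475.
\item Gripenberg, G. and Norros, I. (1996), `On the prediction of fractional Brownian motion', \emph{J. Appl.\ Probab.} \textbf{33}, 400--410.
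\item Marquardt, T. (2006), `Fractional L\'evy processes with an application to long memory moving average processes', \emph{Bernoulli} \textbf{12}, 1099--1126.
\item Mies, F. and Podolskij, M. (2023), `Estimation of mixed fractional stable processes using high-frequency data', \emph{Ann.\ Statist.} \textbf{51}; arXiv:2208.07453.
\item Mitkovski, M. and Poltoratski, A. (2010), `P\'olya sequences, Toeplitz kernels and gap theorems', \emph{Adv.\ Math.} \textbf{224}, 1057--1070.
\item Pitt, L. D. (1978), `Local times for Gaussian vector fields', \emph{Indiana Univ.\ Math.\ J.} \textbf{27}, 309--330.
\item Riesz, M. (1938), `Int\'egrales de Riemann--Liouville et potentiels', \emph{Acta Sci.\ Math.\ (Szeged)} \textbf{9}, 1--42.
\item Samorodnitsky, G. and Taqqu, M. S. (1994), \emph{Stable Non-Gaussian Random Processes}, Chapman and Hall, New York.
\item Takashima, K. (1989), `Sample path properties of ergodic self-similar processes', \emph{Osaka J. Math.} \textbf{26}, 159--189.
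\item Tikanm\"aki, H. and Mishura, Y. (2011), `Fractional L\'evy processes as a result of compact interval integral transformation', \emph{Stoch.\ Anal.\ Appl.} \textbf{29}, 1081--1101.
\item Vetterli, M., Marziliano, P. and Blu, T. (2002), `Sampling signals with finite rate of innovation', \emph{IEEE Trans.\ Signal Process.} \textbf{50}, 1417--1428.
\item Wax, M. and Ziskind, I. (1989), `On unique localization of multiple sources by passive sensor arrays', \emph{IEEE Trans.\ Acoust.\ Speech Signal Process.} \textbf{37}, 996--1000.
\item Wu, Y. and Verd\'u, S. (2010), `R\'enyi information dimension: fundamental limits of almost lossless analog compression', \emph{IEEE Trans.\ Inform.\ Theory} \textbf{56}, 3721--3748.
\end{list}}

\end{document}
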